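# Exact Collusion Thresholds for Miner Revenue in Transaction Fee Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much miners can earn in a transaction fee mechanism that is exactly incentive compatible against coalitions of miners and users. Given at least $h$ honest users, Wu, Shi, and Chung (ITCS 2024) obtain revenue $\Theta(h)$ when a coalition submits $O(\sqrt{h/\log h})$ bids, and they ask whether this restriction can be removed. We show that the answer depends only on the probability $\theta$ that an honest user has a positive value. If $\theta>1/2$, linear revenue is achievable against any number of colluding users and fake bids. If $\theta<1/2$, the optimal revenue falls from linear to exactly zero when the number of bids crosses $2\theta h/(1-2\theta)$. We also determine the optimal revenue up to $o(h)$, for every bound on the number of bids, both when few users collude and when every strategic bid may belong to a real user. In particular, if values are positive and $o(h)$ users collude, miners can asymptotically earn the full monopoly revenue of $h$ users despite unlimited fake bids.

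## 1 Introduction

A transaction fee mechanism decides which transactions a blockchain confirms, what users pay, and how much of the payment reaches the miners [12]. Miners can inject fake bids and sign side contracts with users. Any mechanism that exactly resists these deviations must pay the miners nothing [6], even if it is run by a multi-party computation that hides the bids [13].

Wu, Shi, and Chung [14] escape this impossibility by assuming that at least $h$ honest users take part. The randomness of the honest bids can then mask the influence of a coalition.

**Example 1 (Collusion under a threshold rule).** Suppose each honest value is $1$ with probability $3/4$ and $0$ otherwise. The mechanism posts the price $1$. It pays the miners $h/4$ if at least $h/4$ bids accept, and burns the other fees. A colluding user who is indifferent about the price helps the miners by accepting. The gain is exponentially small in $h$, but it is positive.

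Wu et al. repair such a rule with a linear program. Their repair gives exact incentive compatibility when the coalition submits at most $\frac18\sqrt{h/(2\log h)}$ bids. Since anyone can create bids, they pose the removal of this assumption as an open question [14, Sections 1.1 and 1.2]. This leads to the question we study.

> **How large a coalition can a mechanism withstand while paying the miners, and how much can it pay?**

### 1.1 Our Contribution

Let $c$ bound the number of colluding users and $d$ the total number of bids they and the miners submit. Let $\theta$ be the probability of a positive value.

Theorem 1 answers the open question. For $\theta>1/2$, no bound on $c$ or $d$ is needed for linear revenue. For $\theta=1/2$, linear revenue requires $d=O(h)$. For $\theta<1/2$, there is a sharp threshold on $d$, above which even two colluding users force the revenue to zero. For every $\theta>0$, the number of tolerated bids is at least linear in $h$.

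Theorems 2 and 3 give the optimal leading constant for $c=o(h)$ and for $c=d$, respectively. Previously, the optimum was known only to lie between $\Theta(h)\cdot\mathrm{median}$ and $h\cdot\mathrm{mean}$, with the lower bound limited to small $d$ [14]. Corollary 1 also removes the bound on fake bids from the finite-block mechanism of [14] when $\theta>1/2$.

Our approach has parallels with the study of peer prediction by Han, Schoenebeck, Tao, and Xia [9]. They treat the size of the deviating group as the parameter of a Bayesian equilibrium. They locate its threshold using deviations in which all members act alike, and then control every other deviation through the group's average strategy. Both steps have analogues here. Our upper bounds come from profiles in which all bidders act alike. Our mechanisms see a deviation only through its average, encoded in a polynomial. Our payoffs are not pairwise, so their convexity argument does not apply, and we use an inequality based on the Schwarz lemma.

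### 1.2 Related Work

Roughgarden [12] and Chung and Shi [6] formulated the incentive requirements, and further impossibility results appear in [5, 7]. Chen et al. [4] obtain positive revenue under Bayesian user incentives with one colluding user and a more restricted strategy space. Zhang, Park, and Wu [15] study a different robustness requirement in the same cryptographic model.

The closest work is [14]. We take from it the model and the idea of correcting a threshold rule by a linear program. That paper also has a parity rule whose revenue does not grow with $h$. Arguments showing that collusion-proofness makes expected revenue constant appear in [8, 13, 14], and Lemma 2 is a version of them.

Constant conditional revenue is a limited-independence condition. Our test polynomials are of the kind used in coding theory [10] and for $k$-wise independent distributions [1, 2]. The square-root expression in $\varphi_\theta$ below is the familiar asymptotic formula for the smallest Krawtchouk zero. Complex-analytic estimates for polynomials with a zero of high order are also classical; see [3].

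## 2 Preliminaries

Honest values are i.i.d. from a fixed distribution $\mathcal D$ on $[0,T]$. Write $x_+=\max(x,0)$ and
$$\theta=\Pr[v>0]>0,\qquad \mathrm{Mon}=\max_r\; r\Pr[v\ge r].$$
Asymptotics are for $h\to\infty$ with $\mathcal D$ fixed.

### 2.1 Transaction Fee Mechanisms

We use the model of [13, 14]. The rules are executed faithfully, and strategic agents do not see honest bids. The block size is unlimited except in Section 4.1.

A mechanism maps each finite vector $b$ of nonnegative bids to confirmation probabilities $x_i(b)$, expected payments $\mathrm{pay}_i(b)$, and expected miner revenue $\mu(b)$. It is measurable and anonymous, and it satisfies
$$0\le \mathrm{pay}_i(b)\le b_ix_i(b),\qquad 0\le\mu(b)\le\sum_i\mathrm{pay}_i(b).$$
Its *revenue* $R$ is the expectation of $\mu$ on $h$ honest bids. For collusion-proof mechanisms, any larger number of honest bids gives the same expectation (Lemma 2).

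A user with value $v_i$ has utility $v_ix_i-\mathrm{pay}_i$. The mechanism is *user incentive compatible* (UIC) if, whatever the other bids are, no user gains by misreporting, dropping out, or adding fake bids.

### 2.2 Collusion-Proofness with Bounded Group Size

Fix $\gamma_0\in(0,1]$. A coalition holds a share $\gamma\in(0,\gamma_0]$ of the mining power and contains users with arbitrary nonnegative values. Each user may bid anything or drop out. The coalition may add fake bids, which have value zero. Its utility is $\gamma\mu$ plus the values of its confirmed transactions, minus all its payments.

**Definition 1.** A mechanism is *$(c,d)$-collusion-proof* if the following holds for every $m\ge h$ and every coalition with at most $c$ users, possibly none. Against $m$ honest bids, no deviation with at most $d$ bids has higher expected utility than truthful bidding.

This is exact Bayesian miner incentive compatibility and side-contract-proofness in the sense of [14]. The coalition's total utility cannot rise at any profile of its values. Hence the definition also excludes the Pareto-improving deviations of these groups considered in both equilibrium notions of [9].

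Let $\mathrm{OPT}(h,c,d)$ be the supremum of $R$ over UIC and $(c,d)$-collusion-proof mechanisms. Our mechanisms work for all $\gamma\in[0,1]$. Our upper bounds use only two distinct shares.

### 2.3 Random Prices

A *price distribution* is a distribution on $[0,\infty]$ with CDF $G$. Offering a bid $v$ a price drawn from $G$ collects the expected fee
$$p_G(v)=\int_{[0,v]}r\,dG(r)=vG(v)-\int_0^vG(r)\,dr .$$

Let $p\ge0$ be a bounded function. Call a pair $y>0$, $s\ge0$ *feasible* for $p$ if
$$\mathbb E_{v\sim\mathcal D}\left[\frac{y}{y+s+p(v)}\right]\le\frac12 .$$
For $\alpha\in[0,\infty]$, define
$$V_p(\alpha)=\sup\big(\{0\}\cup\{y-(1+\alpha)s:(y,s)\text{ feasible}\}\big),$$
where $s=0$ is required if $\alpha=\infty$. For $p=\mathbf 1[v>0]$, Lemma 1 shows that $V_p$ equals
$$
\varphi_\theta(\alpha)=\begin{cases}
(2\theta-1)_+ & \text{if }\alpha=\infty,\text{ or }\theta>\frac12\text{ and }\alpha\ge\frac{2(1-\theta)}{2\theta-1},\\[4pt]
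\Big(\sqrt{\theta(1+\frac\alpha2)}-\sqrt{(1-\theta)\frac\alpha2}\Big)_+^2&\text{otherwise.}
\end{cases}
$$

## 3 Dichotomies on Revenue

Throughout this section, $c$ and $d$ may depend on $h$, with $2\le c\le d\le\infty$ and $d/h\to\alpha\in[0,\infty]$.

**Theorem 1.** *For any such $c$ and $d$:*

1. *If $\theta>1/2$, then $\mathrm{OPT}(h,c,d)=\Theta(h)$. This includes $c=d=\infty$.*
2. *If $\theta=1/2$, then $\mathrm{OPT}(h,c,d)$ is $\Theta(h)$ for $\alpha<\infty$ and $o(h)$ for $\alpha=\infty$.*
3. *If $\theta<1/2$, let $\alpha^*=2\theta/(1-2\theta)$. For $\alpha<\alpha^*$, $\mathrm{OPT}(h,c,d)=\Theta(h)$. For $\alpha>\alpha^*$ and all large $h$, $\mathrm{OPT}(h,c,d)=0$.*

The zero-revenue statement holds even without UIC. The next two theorems give the leading constant.

**Theorem 2 (Few colluding users).** *If $c=o(h)$, then*
$$\lim_{h\to\infty}\frac{\mathrm{OPT}(h,c,d)}h=\frac{\mathrm{Mon}}{\theta}\,\varphi_\theta(\alpha).$$
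*With unlimited fake bids, the limit is $(2-1/\theta)_+\,\mathrm{Mon}$.*

**Theorem 3 (Many colluding users).** *If $c=d$, then*
$$\lim_{h\to\infty}\frac{\mathrm{OPT}(h,c,d)}h=\sup_G V_{p_G}(\alpha).$$

The two limits can differ because a mechanism can make a fake bid cost a small fee, which outweighs an exponentially small gain. This does not deter a real user who is willing to pay the fee.

**Example 2.** For values in $\{0,1\}$, both limits equal $\varphi_\theta(\alpha)$. In Example 1, the optimal revenue per honest user falls from $3/4$ at $\alpha=0$ to $1/2$ at $\alpha=1$ and then stays constant. For $\theta=1/3$, the revenue vanishes once $\alpha>2$.

**Example 3.** Let $\mathcal D$ be uniform on $[0,1]$ and $d=\infty$. With few colluding users, the optimum is $(1/4-o(1))h$. With $c=\infty$, a single price $r$ gives $V_{p_G}(\infty)=r(1-2r)_+\le1/8$. Randomizing does better. Take the price density $1/(r\ln3)$ on $[r_0,3r_0]$, where $r_0=1/(6\ln 3)$. Then $y=r_0/\ln3>0.138$ and $s=0$ are feasible, since the expectation equals $r_0+r_0\ln3+(1-3r_0)/3=1/2$.

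### 3.1 Proof Sketch of the Upper Bounds

**Step 1: revenue does not respond to small groups.** Collusion-proofness forces the expected revenue to remain $R$ after conditioning on the bids of $c$ users. It also remains $R$ after conditioning on $d-1$ zero bids. Hence $\mathbb E[\mu Q]=R\,\mathbb E[Q]$ for suitable low-degree functions $Q$ (Appendix B).

**Step 2: test with a symmetric profile.** Suppose all bidders follow a common strategy that lowers the fees. The square root of the likelihood ratio of this profile is a product function, which we truncate to a low-degree $q$. Taking $Q=q^2$ shows that $R$ is essentially at most the fees collected in that profile. Optimizing the common strategy gives $V_p$ (Appendix C). The threshold $\alpha^*$ comes from the profile in which everyone bids zero (Appendix E).

### 3.2 Proof Sketch of the Lower Bounds

**Step 1: average the deviation.** We use finitely many prices, so bids fall into finitely many types with honest probabilities $\pi$. A deviation affects the revenue only through its type counts $\sigma$, which are its size times its average strategy. Against $m$ honest bids, the total counts have generating polynomial $z^\sigma(\pi\cdot z)^m$.

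**Step 2: correct the threshold rule.** We want to pay the miners $L$ whenever the fees cover $L$. By duality, this rule can be made exact if every *signed* combination of these polynomials has only a tiny fraction of its mass on outcomes with fees below $L$. Every combination vanishes to high order on the hyperplane $\pi\cdot z=0$, and the Schwarz lemma turns this into the required bound (Appendix D).

## 4 Other Applications and Future Directions

### 4.1 Finite Blocks

With block size $B$, Wu et al. [14] obtain revenue $\Theta(\min(B,h))$ for $c=1$ under their bound on $d$. They also show that $c\ge2$ forces zero user welfare. Our revenue rule removes the bound on $d$.

**Corollary 1.** *Let $\theta>1/2$. For all large $h$ and every block size $B\ge1$, there is a UIC and $(1,\infty)$-collusion-proof mechanism with revenue $\Theta(\min(B,h))$.*

This order is optimal, since $R\le T\min(B,h)$.

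### 4.2 Remaining Cases

We do not determine the leading constant when $c$ is linear in $h$ but $c<d$, or when UIC is weakened to its Bayesian version. Our impossibility results use two colluding users, so they leave open the case $c=1$ with $\theta\le1/2$. At $\alpha=\alpha^*$ we show only that the revenue is $o(h)$.

## Appendix A. Properties of $V_p$

For $a>0$ and finite $\alpha$, put
$$H(a)=\frac1{\mathbb E[1/(a+p)]},\qquad g(a)=\Big(1+\frac\alpha2\Big)H(a)-(1+\alpha)a .$$
With $a=y+s$, feasibility reads $0<y\le\min(a,H(a)/2)$, and the objective is $(2+\alpha)y-(1+\alpha)a$. If $H(a)>2a$, the objective is at most $a$. In that case, since $H(a)\le a+\sup p$, some $a'>a$ has $H(a')=2a'$ and $g(a')=a'$. Therefore
$$V_p(\alpha)=\sup\big(\{0\}\cup\{g(a):a>0,\ H(a)\le2a\}\big).\tag{1}$$

**Lemma 1.**

1. *$V_p(\alpha)\le V_p(0)=\mathbb E p$, and $V_{rp}=rV_p$ for $r>0$.*
2. *If $\liminf_j p^{(j)}\ge p$ pointwise on $[0,T]$, then $\liminf_jV_{p^{(j)}}(\alpha)\ge V_p(\alpha)$.*
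3. *For any family $\mathcal P$ of functions with values in $[0,T]$, the function $V=\sup_{p\in\mathcal P}V_p$ is left-continuous on $(0,\infty]$.*
4. *$V_{\mathbf 1[v>0]}=\varphi_\theta$.*

*Proof.* (1) By Jensen's inequality, feasibility implies $y-s\le\mathbb Ep$. Also,
$$H(a)-a=\frac{\mathbb E[p/(a+p)]}{\mathbb E[1/(a+p)]}\to\mathbb Ep\quad\text{as }a\to\infty,$$
so (1) gives $V_p(0)=\mathbb Ep$. Scaling is immediate.

(2) If $(y,s)$ is feasible for $p$, then $s+p>0$ with positive probability. Thus any $y'\in(0,y)$ makes the feasibility inequality strict. By the reverse Fatou lemma, $(y',s)$ is feasible for $p^{(j)}$ when $j$ is large.

(3) On $[0,\infty)$, $V$ is a finite supremum of affine functions. It is therefore convex, and continuous on $(0,\infty)$. It is also nonincreasing on $[0,\infty]$. It remains to show that $V(\infty)\ge y_0$ whenever $V(\alpha)>y_0>0$ for all finite $\alpha$.

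Take $p\in\mathcal P$ and a feasible pair with $y-(1+\alpha)s>y_0$. Then $y>y_0$ and $s\le T/\alpha$. The variable $w=y/(y+p)$ satisfies
$$w\ge w_0:=\frac{y_0}{y_0+T},\qquad \mathbb Ew\le\frac{1+s/y}2\le\frac12+\frac T{2\alpha y_0}.$$
For $\varepsilon\in(0,1)$ and $y'=(1-\varepsilon)y$,
$$\frac{y'}{y'+p}=\frac{(1-\varepsilon)w}{1-\varepsilon w}\le w-\varepsilon w_0(1-w).$$
The right side has expectation below $1/2$ once $\alpha$ is large in terms of $\varepsilon$, $y_0$ and $T$. Hence $V(\infty)\ge(1-\varepsilon)y_0$ for every $\varepsilon$.

(4) For $\alpha=\infty$, feasibility of $(y,0)$ is equivalent to $y\le2\theta-1$. For finite $\alpha$, we have $H(a)=a(a+1)/u$ with $u=a+1-\theta$. The constraints in (1) become $u>1-\theta$ and $u\ge\theta$, and
$$g=\Big(1+\frac\alpha2\Big)\theta+\frac\alpha2(1-\theta)-\frac\alpha2u-\Big(1+\frac\alpha2\Big)\frac{\theta(1-\theta)}u .$$
For $\alpha=0$ the supremum is $\theta$. For $\alpha>0$ this function is concave in $u$, with unconstrained maximizer $u^*=\sqrt{(2+\alpha)\theta(1-\theta)/\alpha}$. If $u^*$ is admissible, it gives the square-root expression. Otherwise the supremum is at the left endpoint, where $g$ tends to $(2\theta-1)_+$. Comparing $u^*$ with $1-\theta$ and $\theta$ gives the stated cases. ∎

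## Appendix B. Consequences of Collusion-Proofness

We use Myerson's lemma [11] in the following form. Suppose $x:[0,\infty)\to[0,1]$ and $W(r)\ge W(r')+(r-r')x(r')$ for all $r,r'$. Then $x$ is nondecreasing and $W(r)=W(0)+\int_0^rx$.

In particular, fix the other bids in a UIC mechanism. Then user $i$'s truthful utility is $\int_0^{b_i}x_i$, and $\mathrm{pay}_i$ is nondecreasing in $b_i$. Also, $\mathrm{pay}_i$ is at most $p_G(b_i)$, where $G$ is the right-continuous version of $x_i$. Consequently $\mathbb E_{v_i}[\mathrm{pay}_i]\le\mathrm{Mon}$.

Fix a $(c,d)$-collusion-proof mechanism with $2\le c\le d$. For coalition bids $b$ and $m\ge h$ honest bids, let $M_m(b)$, $X_{m,i}(b)$ and $Y_{m,i}(b)$ be the expectations of $\mu$, $x_i$ and $\mathrm{pay}_i$. Put
$$U_{m,i}(b)=b_iX_{m,i}(b)-Y_{m,i}(b),\qquad W_m(b)=\gamma M_m(b)+\sum_iU_{m,i}(b).$$

**Lemma 2.** *For $m\ge h$ and $|b|\le c$, we have $M_m(b)=R$ and, for each $i$,*
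$$W_m(b)=W_m(b_{-i})+\int_0^{b_i}X_{m,i}(r,b_{-i})\,dr.\tag{2}$$

*Proof.* Applying Myerson's lemma to misreports by member $i$ gives (2) with $W_m(0,b_{-i})$ in place of $W_m(b_{-i})$. These two quantities are equal, because a member with value zero may drop out and a coalition may add a zero bid for free.

Subtracting (2) for two different shares gives $M_m(b)=M_m(b_{-i})$. Hence $M_m(b)=M_m(\emptyset)$. Finally, $M_{m+1}(\emptyset)=\mathbb E_vM_m(v)=M_m(\emptyset)$, so all these quantities equal $R$. ∎

**Lemma 3.** *Let $\theta<1$, $t\le d-1$ and $n=h+t+1$. Let $Q$ be a polynomial of degree at most $t$ in the indicators $\mathbf 1[v_i=0]$. Under $\mathcal D^n$, we have $\mathbb E[\mu Q]=R\,\mathbb E[Q]$.*

*Proof.* Consider $m$ honest bids together with $j$ zero bids. Let $A(m,j)$ be the expected revenue and $u(m,j)$ the expected utility of one honest user. We claim that, for some constant $\bar u$,
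$$A(m,j)=R,\quad u(m,j)=\bar u\qquad\text{for all }m\ge h+1,\ j\le d-1.\tag{3}$$

For $j=0$, Lemma 2 gives the first equality. For the second, let $m\ge h$ and average (2) over $b=(v_1,v_2)\sim\mathcal D^2$ with $i=1$. Averaging over $v_2$ turns the integral into $\int_0^{v_1}X_{m+1,1}=W_{m+1}(v_1)-\gamma R$. We obtain
$$2u(m+2,0)=u(m+1,0)+u(m+2,0),$$
which proves the base case.

Assume (3) for some $j\le d-2$, and let $m\ge h$. Consider a coalition with values $v_1,v_2$ facing $m$ honest bids. Let $\Delta(v_1,v_2)\ge0$ be its loss from adding $j$ zero bids to its truthful bids. By (3),
$$\mathbb E\Delta=(\gamma R+2\bar u)-\big(\gamma A(m+2,j)+2u(m+2,j)\big)=0.$$
Since $\Pr[v_2=0]>0$, it follows that $\mathbb E_{v_1}\Delta(v_1,0)=0$. Using $W_m(v_1,0)=W_m(v_1)$, this says
$$\gamma R+\bar u=\gamma A(m+1,j+1)+u(m+1,j+1).$$
Two different shares give (3) for $j+1$.

By (3) and anonymity, the lemma holds for each product of at most $t$ indicators. It follows for $Q$ by linearity. ∎

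**Lemma 4.** *If the mechanism is also UIC, there is a price distribution $G$ with the following property. Let $t\le c-1$ and $n=h+t+1$. Let $Q\ge0$ be a finite sum of bounded functions, each depending on at most $t$ coordinates. Under $\mathcal D^n$,*
$$R\,\mathbb E[Q]\le\mathbb E\Big[Q\sum_ip_G(v_i)\Big].$$

*Proof.* Take $m=h$ and drop it from the notation. Let $U(r)$ be the expected utility of a single truthful bid $r$. By UIC, the integral in (2) equals $U_i(b)$. Hence, for $|b|\le c$,
$$\sum_{l\ne i}U_l(b)=\sum_{l\ne i}U_l(b_{-i}).$$
We show by induction on $|b|$ that $U_l(b)=U(b_l)$. For $|b|\ge2$, the induction hypothesis shows that the numbers $e_l=U_l(b)-U(b_l)$ satisfy $\sum_{l\ne i}e_l=0$ for every $i$. This forces $e_l=0$ for all $l$.

Let $G$ be the right derivative of the convex function $U$. At each point $r>0$ where $U$ is differentiable, $X_i(r,b_{-i})=G(r)$. Hence $Y_i(r,b_{-i})=p_G(r)$ whenever $|b_{-i}|\le c-1$.

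Fix $v_i$ and such a point $r>v_i$. Payments are monotone and $Q\ge0$, so
$$\mathbb E_{v_{-i}}[Q(v)\,\mathrm{pay}_i(v)]\le\mathbb E_{v_{-i}}[Q(v)\,\mathrm{pay}_i(r,v_{-i})]=p_G(r)\,\mathbb E_{v_{-i}}[Q(v)].$$
For the equality, treat each summand of $Q$ separately and condition on $t$ other coordinates that include those it depends on. Exactly $h$ random bids remain. Now let $r\downarrow v_i$ and use the right-continuity of $p_G$.

Conditioning on $t+1$ coordinates and using Lemma 2 gives $R\,\mathbb EQ=\mathbb E[\mu Q]$. The claim follows from $\mu\le\sum_i\mathrm{pay}_i$. ∎

## Appendix C. Upper Bounds in Theorems 2 and 3

**Step 1: truncate a symmetric profile.** Let $\psi$ be bounded with $\mathbb E\psi^2=1$, and put $\tau=1-(\mathbb E\psi)^2$. Expand
$$\Psi=\prod_{i=1}^n\psi(v_i)=\sum_{S\subseteq[n]}(\mathbb E\psi)^{n-|S|}\prod_{i\in S}\big(\psi(v_i)-\mathbb E\psi\big).$$
The summands are orthogonal, with squared norms $(1-\tau)^{n-|S|}\tau^{|S|}$. Let $q$ be the sum of those with $|S|\le\ell$, and let $\eta=\Pr[\mathrm{Bin}(n,\tau)>\ell]$. Then
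$$\mathbb E(\Psi-q)^2=\eta,\qquad\mathbb Eq^2=1-\eta,\qquad\mathbb E|\Psi^2-q^2|\le2\sqrt\eta.\tag{4}$$

**Step 2: choose the profile.** Let $p:[0,T]\to[0,T]$. Say that $p$ *bounds* a mechanism if, for all $t\le d-1$ and $n=h+t+1$,
$$R\,\mathbb E[q^2]\le\mathbb E\Big[q^2\sum_ip(v_i)\Big]\tag{5}$$
whenever $q$ is a finite sum of bounded functions, each of at most $t/2$ of the variables $p(v_i)$.

**Proposition 1.** *Let $d/h\to\alpha$. Suppose that for each $h$ we have a mechanism bounded by some $p\in\mathcal P$. Then $\limsup R/h\le V(\alpha)$, where $V=\sup_{p\in\mathcal P}V_p$.*

*Proof.* If $\alpha=0$, take $t=0$ and $q=1$ to get $R\le(h+1)\mathbb Ep$, and apply Lemma 1(1). Otherwise fix $0<\alpha'<\alpha$ and $0<\varepsilon<\alpha-\alpha'$.

Define $H$ and $g$ as in Appendix A, using $\tilde p=p+\varepsilon$ and $\alpha'$. The function $\mathbb E[a/(a+\tilde p)]$ increases from $0$ to $1$. So the set where $H(a)\le2a$ is an interval $[a_0,\infty)$ with $a_0>0$ and $H(a_0)=2a_0$. Since $g\to-\infty$, it has a maximizer $a$ on this interval. The pair $(H(a)/2,\ a-H(a)/2+\varepsilon)$ is feasible for $p$, so
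$$g(a)\le V(\alpha')+(1+\alpha')\varepsilon .$$

At this point, $H'=H^2\,\mathbb E[(a+\tilde p)^{-2}]\ge1$. Also $g'(a)\le0$, with equality if $a>a_0$. By the intermediate value theorem, there is $\beta\in[0,\alpha']$ with
$$(1+\beta/2)H'(a)=1+\beta,$$
and we take $\beta=\alpha'$ if $a>a_0$.

Let $\psi$ be proportional to $1/(a+\tilde p)$, with $\mathbb E\psi^2=1$. Then $(\mathbb E\psi)^2=1/H'$ and $\mathbb E[\tilde p\psi^2]=H/H'-a$. Therefore
$$\tau=\frac\beta{2(1+\beta)},\qquad(1+\beta)\,\mathbb E[\tilde p\psi^2]=\Big(1+\frac\beta2\Big)H-(1+\beta)a=g(a).$$
The last equality holds because either $\beta=\alpha'$ or $H=2a$.

Set $t=\lceil(\beta+\varepsilon)h\rceil$, which is at most $d-1$ for large $h$. Set $n=h+t+1$ and $\ell=t/2$. Then
$$\ell-\tau n\ge\frac{\varepsilon h}{2(1+\alpha')}-\frac12 .$$
Hoeffding's inequality gives $\eta=e^{-\Omega(h)}$, uniformly in $p$. By (4) and (5),
$$R(1-\eta)\le n\,\mathbb E[p\psi^2]+2nT\sqrt\eta\le\big((1+\varepsilon)h+2\big)g(a)+o(1).$$
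Let $h\to\infty$, then $\varepsilon\to0$, and finally $\alpha'\uparrow\alpha$ using Lemma 1(3). ∎

**Upper bound in Theorem 3.** When $c=d$, Lemma 4 with $Q=q^2$ shows that some $p_G$ bounds the mechanism. Apply Proposition 1. ∎

**Upper bound in Theorem 2.** This argument works for every $c\ge2$. If $\theta=1$, then $\varphi_\theta=1$, and $R\le h\,\mathrm{Mon}$ by UIC.

Otherwise let $p=(\mathrm{Mon}/\theta)\mathbf 1[v>0]$, which is at most $T$. Each $q^2$ in (5) is a polynomial of degree at most $t$ in the indicators. By Lemma 3,
$$R\,\mathbb Eq^2=\mathbb E[\mu q^2]\le\sum_i\mathbb E[q^2\,\mathrm{pay}_i].$$
Fix $v_{-i}$. Then $q^2$ is constant on $\{v_i>0\}$, a zero bid pays nothing, and $\mathbb E_{v_i}[\mathrm{pay}_i]\le\mathrm{Mon}$. Thus $\mathbb E[q^2\,\mathrm{pay}_i]\le\mathbb E[q^2p(v_i)]$, so $p$ bounds the mechanism. Apply Proposition 1 and Lemma 1(1) and 1(4). ∎

## Appendix D. Lower Bounds in Theorems 2 and 3

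Consider finitely many types with probabilities $\pi_j\ge0$ and fees $p_j\ge0$. For a count vector $\nu$, let $P(\nu)=\sum_j\nu_jp_j$. For a polynomial $F=\sum_\nu F_\nu z^\nu$, let $\|F\|=\sum_\nu|F_\nu|$. Write $V$ for the function $V_p$ of this fee distribution.

**Step 1: outcomes with low fees have small coefficients.**

**Lemma 5.** *Let $0<\xi<V(\alpha)$. There are $\kappa>0$ and $\alpha^+$, with $\alpha^+>\alpha$ for finite $\alpha$ and $\alpha^+=\infty$ otherwise, such that the following holds. Let $m\ge1$ and $0\le t\le\alpha^+m$. Let $F$ be homogeneous of degree $m+t$ and divisible by $(\pi\cdot z)^m$. Then*
$$|F_\nu|\le e^{-\kappa m}\|F\|\qquad\text{whenever }P(\nu)\le\xi m .$$

*Proof.* Choose a feasible pair $(y,s)$, a number $\delta\in(0,1)$, and $\alpha^+$ with $(1-\delta)y-(1+\alpha^+)s\ge\xi$. If $\alpha=\infty$, then $s=0$ and the term with $s$ is absent. Put $e_j=p_j+s$ and $E=\max_je_j$. For $|\nu|=m+t$ and $P(\nu)\le\xi m$,
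$$\sum_j\nu_je_j\le(1-\delta)ym.\tag{6}$$
Fix $\lambda>0$ so small that $\lambda\max(E,y)<1$ and $(1-\delta)/(1-\lambda^2E^2)\le1-\delta/2$. Set
$$a_j=\frac{1-\lambda e_j}{1+\lambda e_j},\qquad\rho=\frac{1-\lambda y}{1+\lambda y}.$$

We claim that $|F(z)|\le\rho^m\|F\|$ for every complex $z$ with $|z_j|=a_j$ for all $j$. For $|u_j|\le1$, the function
$$\omega_j(\zeta)=\frac{z_j+u_j\zeta}{1+\bar z_ju_j\zeta}$$
is holomorphic on the open unit disc, has modulus at most $1$, and satisfies $\omega_j(0)=z_j$. As $u_j$ varies, $\omega_j(\rho)$ fills the closed disc with center and radius
$$C_j=\frac{z_j(1-\rho^2)}{1-a_j^2\rho^2},\qquad r_j=\frac{\rho(1-a_j^2)}{1-a_j^2\rho^2}.$$
This disc is a single point when $a_j=1$. Direct calculation gives
$$|C_j|-r_j=\frac{a_j-\rho}{1-a_j\rho}=\frac{y-e_j}{y+e_j}=\frac{2y}{y+s+p_j}-1.$$
Feasibility therefore implies $|\sum_j\pi_jC_j|\le\sum_j\pi_jr_j$.

The sum $\sum_j\pi_j\omega_j(\rho)$ ranges over the whole disc with center $\sum_j\pi_jC_j$ and radius $\sum_j\pi_jr_j$. So we can choose the $u_j$ to make it zero. Then $F(\omega(\zeta))$ is bounded by $\|F\|$ on the unit disc and vanishes to order at least $m$ at $\rho$. Divide it by $\big((\zeta-\rho)/(1-\rho\zeta)\big)^m$ and apply the maximum principle. Evaluating at $\zeta=0$ proves the claim.

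Cauchy's estimate now gives $|F_\nu|\prod_ja_j^{\nu_j}\le\rho^m\|F\|$. We have $\ln(1/\rho)\ge2\lambda y$ and $\ln(1/a_j)\le2\lambda e_j/(1-\lambda^2E^2)$. Together with (6), this yields $|F_\nu|\le e^{-\lambda\delta ym}\|F\|$. ∎

**Step 2: correct the threshold rule.**

**Lemma 6.** *Let $\Omega$ be finite, $\mathcal B\subseteq\Omega$, and $\eta\le1/2$. Let $\mathcal V\subseteq\mathbb R^\Omega$ be a subspace in which every $F$ satisfies $\sum_{\nu\in\mathcal B}|F_\nu|\le\eta\|F\|$. Then some $f:\Omega\to[0,1]$ vanishes on $\mathcal B$ and satisfies*
$$\sum_\nu f(\nu)F_\nu=(1-\eta)\sum_\nu F_\nu\qquad\text{for all }F\in\mathcal V.$$

*Proof.* Let $F'$ be the restriction of $F$ to $\Omega\setminus\mathcal B$. Then $\|F'\|\ge(1-\eta)\|F\|$. So $F'\mapsto\sum_{\nu\in\mathcal B}F_\nu$ is a well-defined linear functional of norm at most $\eta/(1-\eta)$. By the Hahn–Banach theorem, it is represented by a vector $\chi$ on $\Omega\setminus\mathcal B$ with $\|\chi\|_\infty\le\eta/(1-\eta)$. Take $f=(1-\eta)(1+\chi)$ outside $\mathcal B$ and $f=0$ on $\mathcal B$. Its values outside $\mathcal B$ lie in $[1-2\eta,1]$. ∎

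**Step 3: the mechanism.** Fix a price distribution $G$ with finite support. Let $0=p_0<p_1<\dots<p_K$ be the values of $p_G$, where $K\ge1$. A bid $b$ has type $j$ if $p_G(b)=p_j$, and $\pi_j$ is the probability of that type under $\mathcal D$. Fix a target $L>0$ that is a constant multiple of $h$.

For $n\ge h$, let $\mathcal B_n$ be the set of count vectors with $|\nu|=n$ and $P(\nu)<L$. Its size is at most $(L/p_1+1)^K$, whatever $n$ is. Define
$$\mathcal V_n=\operatorname{span}\Big\{z^\sigma(\pi\cdot z)^{n-|\sigma|}:\ |\sigma|\le\min(d,n-h),\ \ \sigma_1+\dots+\sigma_K\le c\Big\}.$$

**Proposition 2.** *Suppose there is a constant $\kappa>0$ such that, for all large $h$,*
$$|F_\nu|\le e^{-\kappa h}\|F\|\qquad\text{for all }n\ge h,\ F\in\mathcal V_n,\ \nu\in\mathcal B_n.\tag{7}$$
*Then for large $h$ there is a UIC and $(c,d)$-collusion-proof mechanism with revenue $(1-e^{-\Omega(h)})L$.*

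*Proof.* Put $\eta=(L/p_1+1)^Ke^{-\kappa h}$. For large $h$, we have $\eta\le1/2$ and $\eta L<p_1$. For each $n\ge h$, Lemma 6 supplies a function $f_n$, with the same $\eta$ for all $n$. It can be found by a linear program with $O(n^K)$ variables. The mechanism is as follows.

- Offer each bid an independent price from $G$. Confirm the bid and charge that price if the bid is at least the price.
- If there are $n\ge h$ bids with counts $\nu\notin\mathcal B_n$, give the miners the fraction $Lf_n(\nu)/P(\nu)\le1$ of the collected fees. Otherwise give them nothing.

For $n\ge h$, we thus have $\mu=Lf_n(\nu)$, and the budget constraint holds in every realization. Each bid faces its own posted price. So truthful bidding maximizes each user's utility, fake bids only cost money, and UIC holds.

Suppose a coalition submits counts $\sigma$ with $|\sigma|\le d$ against $m\ge h$ honest bids. The distribution of the total counts is given by the coefficients of $z^\sigma(\pi\cdot z)^m$. There are two cases.

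If at most $c$ of its bids have nonzero type, this polynomial lies in $\mathcal V_{m+|\sigma|}$. The expected revenue is then exactly $R=(1-\eta)L$. This case includes truthful bidding, so no such deviation is profitable.

Otherwise some bid of nonzero type is fake and costs at least $p_1$ in expectation. The revenue is at most $L=R+\eta L<R+p_1$, so the coalition loses. ∎

**Lower bound in Theorem 3.** Let $0<\xi<V_{p_G}(\alpha)$. Round each price at most $T$ down to a multiple of $\varepsilon$, and replace larger prices by $\infty$. On $[0,T]$, this lowers $p_G$ by at most $\varepsilon$. By Lemma 1(2), we may therefore assume that $G$ has finite support.

Set $L=\xi h$. For $n\ge h$, put $t=\min(d,n-h)$ and $m=n-t\ge h$. Every $F\in\mathcal V_n$ is divisible by $(\pi\cdot z)^m$. For large $h$ we have $t\le\alpha^+m$, and each $\nu\in\mathcal B_n$ has $P(\nu)\le\xi m$. Lemma 5 gives (7). Apply Proposition 2 and take the supremum over $\xi$ and $G$. ∎

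**Lower bound in Theorem 2.** We may assume $\varphi_\theta(\alpha)>0$. Fix $0<\xi<\varphi_\theta(\alpha)$ and $0<\zeta<\zeta'<\mathrm{Mon}/\theta$. Let $r_2$ be a monopoly price. By Lemma 1(2) and 1(4), some $r_1\in(0,r_2)$ has $V_{\mathbf 1[v\ge r_1]}(\alpha)>\xi$.

Let $G$ offer $r_1$ with probability $\varepsilon$ and $r_2$ otherwise, where $\varepsilon>0$ satisfies $(1-\varepsilon)\mathrm{Mon}/\theta>\zeta'$. There are three types, and $0<\pi_1+\pi_2\le\theta$. The mean fee conditional on a nonzero type is therefore greater than $\zeta'$.

Set $L=\zeta\xi h$. To verify (7), take $F\in\mathcal V_n$ and $\nu\in\mathcal B_n$, and let $N=\nu_1+\nu_2$.

*Case $N<\xi h$.* Apply Lemma 5 with the auxiliary fees $(0,1,1)$, taking $t=\min(d,n-h)$ and $m=n-t$ as above. It gives $|F_\nu|\le e^{-\Omega(h)}\|F\|$.

*Case $N\ge\xi h$.* Let $F^{(N)}(z_1,z_2)$ be the coefficient of $z_0^{n-N}$ in $F$. It is homogeneous of degree $N$, and $\|F^{(N)}\|\le\|F\|$. Each generator of $\mathcal V_n$ contributes a multiple of
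$$z_1^{\sigma_1}z_2^{\sigma_2}(\pi_1z_1+\pi_2z_2)^{N-\sigma_1-\sigma_2},\qquad\sigma_1+\sigma_2\le c .$$
So $F^{(N)}$ is divisible by $(\pi_1z_1+\pi_2z_2)^{N-c}$.

Apply Lemma 5 to the conditional distribution on types $1$ and $2$, with $\alpha=0$, level $\zeta'$, $m=N-c$ and $t=c$. By Lemma 1(1), $\zeta'<V(0)$ for this distribution. Since $c=o(h)$, for large $h$ and all $N\ge\xi h$ we have
$$c\le\alpha^+(N-c),\qquad P(\nu)<\zeta N\le\zeta'(N-c).$$
Again $|F_\nu|\le e^{-\Omega(h)}\|F\|$.

The constants in both cases are independent of $n$. Proposition 2 gives revenue $(1-o(1))\zeta\xi h$. Let $\xi\uparrow\varphi_\theta(\alpha)$ and $\zeta\uparrow\mathrm{Mon}/\theta$. ∎

## Appendix E. Proofs of Theorem 1 and Corollary 1

*Proof of Theorem 1.* **Step 1: linear revenue.** In every case where the theorem claims $\Theta(h)$, we have $\varphi_\theta(\alpha)>0$. By Lemma 1, a small enough single price $r>0$ has $V_{r\mathbf 1[v\ge r]}(\alpha)>0$. Theorem 3 then gives
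$$\mathrm{OPT}(h,c,d)\ge\mathrm{OPT}(h,d,d)=\Omega(h).$$
Also $R\le Th$ always holds.

**Step 2: sublinear revenue.** The upper bound in Theorem 2 holds for every $c\ge2$. It gives $o(h)$ whenever $\varphi_\theta(\alpha)=0$, in particular for $\theta=1/2$ and $\alpha=\infty$.

**Step 3: zero revenue.** Let $\theta<1/2$ and fix $\beta$ with $\alpha^*<\beta<\alpha$. Set $\ell=\lfloor\beta h/2\rfloor$, $t=2\ell+1$ and $n=h+t+1$. For large $h$, we have $t\le d-1$.

Take $\psi=\mathbf 1[v=0]/\sqrt{1-\theta}$ in (4), so that $\tau=\theta$. The inequality $\beta>\alpha^*$ is equivalent to $\beta/2>\theta(1+\beta)$. Hence $\ell-\theta n=\Omega(h)$ and $\eta=e^{-\Omega(h)}$.

Let $N$ be the number of positive bids, and put $Q=(1-N)q^2$. This is a polynomial of degree at most $t$ in the indicators. Since $\Psi=0$ whenever $N>0$, we have $\mathbb E[Nq^2]\le n\,\mathbb E(\Psi-q)^2=n\eta$. Thus, for large $h$,
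$$\mathbb EQ\ge1-(n+1)\eta>0 .$$
On the other hand, $\mu=0$ when $N=0$, and $Q\le0$ when $N\ge1$. Lemma 3, which does not use UIC, gives $R\,\mathbb EQ=\mathbb E[\mu Q]\le0$. Hence $R=0$. ∎

*Proof of Corollary 1.* Choose $r>0$ with $\theta_r=\Pr[v\ge r]>1/2$, and fix $0<\xi<2\theta_r-1$. Let $N$ be the number of bids that are at least $r$. Apply Lemmas 5 and 6 as in Appendix D, with fees $(0,1)$ and $c=d=\alpha=\infty$. We obtain functions $f_n$ with values in $[0,1]$ that vanish when $N<\xi h$. Their expectation is $1-\eta$ under every deviation, where $\eta=e^{-\Omega(h)}$.

Confirm $\min(B,N)$ of these $N$ bids uniformly at random, and charge each of them $r$. Pay the miners $r\min(B,\xi h)f_n$, or nothing if $n<h$. This never exceeds the fees. Its expectation is $(1-\eta)\,r\min(B,\xi h)$ under every deviation.

A user with value below $r$ cannot obtain positive utility. A user with value at least $r$ maximizes the chance of confirmation by bidding truthfully, and fake bids can only lower that chance. So the mechanism is UIC. The expected revenue is constant, so a coalition with at most one user cannot gain either. ∎
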